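\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dx}{\Delta x}
\newcommand{\dt}{\Delta t}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Neutron Star Simulations without an Atmosphere:\\
a Vacuum Treatment with Guaranteed Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eulerian simulations of neutron stars handle the surrounding vacuum by adding an artificial atmosphere or by resetting unphysical cells. Here we construct an explicit scheme for general-relativistic hydrodynamics that evolves exact vacuum and never resets the density. We prove that, on any spacetime and on refined grids with subcycling, it conserves baryon mass exactly and keeps every cell in a physical state on or above the cold equation of state. The time step is limited only by the coordinate speed of light. For regular cold flows on a given spacetime we prove convergence, including the stellar surface and the exterior. The $L^1$ error of the conserved variables is $O(\dx^{1/2})$ and the spurious heat is $O(\dx)$. No bound on the numerical density or Lorentz factor is assumed. A conservative high-order method can be built in without losing these properties. All results are analytical.
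\end{abstract}

\maketitle

\section{Introduction}

Mergers of neutron stars probe dense matter, produce heavy elements, and emit both gravitational and electromagnetic waves. To predict these signals, a numerical-relativity code must follow matter from the stellar cores out to ejecta that expand into empty space. Near vacuum, however, a time step often returns conserved variables that describe no physical state.

The usual remedy is an artificial atmosphere, whose density can be lowered with a positivity limiter~\cite{Radice}. Poudel \emph{et al.}~\cite{Poudel} removed the atmosphere and instead reset offending cells to vacuum. Their tests showed better mass conservation and freely expanding ejecta, but the resets still change the mass. Daszuta \emph{et al.}~\cite{Daszuta} recently reached conservation to round-off by rescaling the atmosphere after each step. Their variant with strict vacuum has violations $\lesssim10^{-11}$. Marshall~\cite{Marshall} tracks the surface of spherical liquid stars explicitly. These methods are supported by numerical tests.

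The closest rigorous results are the constraint-preserving schemes of Wu~\cite{Wu} and of Cao, Peng and Wu~\cite{Cao}. They keep density and pressure strictly positive on curved spacetimes. They do not admit vacuum or enforce the zero-temperature bound of a nuclear equation of state (EOS), and the time step of Ref.~\cite{Wu} shrinks to zero for cold matter. Entropy bounds have been proved in flat spacetime~\cite{WuMEP,Cui,Xu}. Convergence is known for scalar equations on curved spacetimes~\cite{Amorim}. For Euler systems, error estimates such as those of Refs.~\cite{Cances,Optimal} assume that the numerical solution stays bounded and away from vacuum, which fails for a star. We know of no convergence proof for a relativistic scheme that includes the stellar surface.

Our aim is a vacuum treatment for which both robustness and convergence can be proved. We first construct the scheme and show that it keeps all states physical and conserves mass (Theorem~\ref{t1}). We then bound its error (Theorem~\ref{t2}) and extend both results to mesh refinement (Theorem~\ref{t3}). One observation links these results: the distance from a cold flow is measured by a functional that is \emph{linear} in the evolved variables and nonnegative on physical states. A consistent scheme that keeps the states physical therefore needs no separate entropy inequality.

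We use several known ideas. The functional is a relative energy in the sense of Dafermos and DiPerna~\cite{Dafermos}, which was applied to the Newtonian equations with vacuum in Ref.~\cite{Ghoshal}. Its current is a zero-temperature form of the information current of Gavassino \emph{et al.}~\cite{Gavassino}. Describing physical states by linear inequalities is the method of Wu and Shu~\cite{WuShu}. Splitting a cell into admissible parts is standard for kinetic schemes~\cite{Bouchut}, and parallel transport between cells appears in Ref.~\cite{Rossmanith}. The new element of the scheme is that each part carries its own volume element, so that gravity acts only through operations that preserve physical states exactly.

We set $G=c=1$ and use the signature $(-,+,+,+)$. Greek indices run from 0 to 3 and $i,j$ from 1 to 3.

\section{Numerical Method}

\subsection{Grid and frames}

Until Sec.~\ref{s:amr} the grid is uniform, cell-centered and Cartesian, with spacing $\dx\le1$ and Courant factor $\lambda=\dt/\dx$. We write $\|\cdot\|_1=\dx^3\sum|\cdot|$.

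Let $\alpha>0$, $\beta^i$ and $\gamma_{ij}$ be the lapse, shift and 3-metric. As in Ref.~\cite{Wu}, we store vectors by their components in an orthonormal frame, made of the unit normal $n$ and the Cholesky triad $\hat e_A$ of the 3-metric. A dot is the Minkowski product and $|\cdot|$ is the Euclidean norm of the components. The covariant derivative is $\nabla_\mu=\partial_\mu+\omega_\mu$, where each $\omega_\mu$ is a Lorentz generator.

The coordinate surfaces have the surface elements
\be
\sigma^0=\sqrt\gamma\,n,\qquad
\sigma^i=-\sqrt\gamma\,(\beta^i,\alpha\hat e^i_A),
\ee
so that $\sqrt{-g}X^\mu=-\sigma^\mu\cdot X$ for any vector $X$. The formula for the divergence, applied to vectors with constant frame components, gives
\be\label{closure}
\partial_\mu\sigma^\mu+\omega_\mu\sigma^\mu=0 .
\ee

\subsection{Matter evolution}

The fluid has rest-mass density $\rho$, energy density $e$, pressure $P$, specific enthalpy $h=(e+P)/\rho$ and four-velocity $u$. Its currents are $J=\rho u$ and $T=\rho h\,u\otimes u+Pg$. With Lorentz factor $W$ and 3-velocity $v$, the conserved variables are $D=\rho W$, $S=\rho hW^2v$ and $E=\rho hW^2-P$. We evolve $q=(N,p)$, with $N=\sqrt\gamma D$ and $p=\sqrt\gamma(E,S)$. It obeys $\partial_tq+\partial_if^i=s$, where
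\be
f^i=(-\sigma^i\cdot J,\,-T\sigma^i),\qquad s=(0,\,\omega_\mu T\sigma^\mu).
\ee

We specify the EOS by its isentropes $e(\rho,\kappa)$, $\kappa\ge0$, so that $h=\partial_\rho e$ and $P=\rho h-e$. A subscript $c$ marks the cold curve $\kappa=0$. We assume:
\begin{enumerate}
\item[(i)] $e$ and $h$ are continuous, $e(0,\kappa)=0$, and $h\ge1$ is nondecreasing in $\rho$. Also $h_c(0)=1$ and $h_c$ is unbounded.
\item[(ii)] $h/\rho$ is nonincreasing in $\rho$. This says that the sound speed is at most one.
\item[(iii)] For $\rho>0$, $e$ is strictly increasing and unbounded in $\kappa$, and $|P-P_c|\le{\rm const}\,(e-e_c)$.
\end{enumerate}
An example is the hybrid EOS $e=e_c+\kappa\rho^\Gamma$, $1<\Gamma\le2$, whose cold part is a causal piecewise polytrope. Fits that become acausal at high density must be continued causally.

A \emph{physical state} is either vacuum, $J=T=0$, or has $\rho>0$, $\kappa\ge0$ and finite $W$. The cold pressure as a function of enthalpy is
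\be\label{Pi}
\Pi(m)=\sup_{\rho\ge0}\,[m\rho-e_c(\rho)]\ge0 .
\ee
It vanishes for $m\le1$, and $\Pi(h_c(\rho))=P_c(\rho)$.

\subsection{Treatment of vacuum regions}

\subsubsection{Why standard updates fail}

Take matter at rest, with flat $\gamma_{ij}$, zero shift and a varying lapse. An Euler step with the source alone gives $|S|=\dt\,E|\nabla\alpha|$ and leaves $E$ unchanged. Even the weak condition $E^2\ge D^2+|S|^2$ then requires
\be
\dt\,|\nabla\alpha|\le\frac{\sqrt{\epsilon(2+\epsilon)}}{1+\epsilon},
\qquad \epsilon=\frac e\rho-1 .
\ee
This is the source restriction in Theorem~1 of Ref.~\cite{Wu}. It becomes prohibitive at the surface of a star, where $\epsilon\to0$.

\subsubsection{The new treatment}

\textit{\textbf{Physical states:}}
For a number $m\ge0$ and a future unit timelike vector $U$, define
\be
Y=-TU-mJ+\Pi(m)U,\qquad y=-U\cdot Y .
\ee
We write $u=wU+z\hat z$, where $\hat z$ is a unit vector orthogonal to $U$ and $z=\sqrt{w^2-1}$.

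\begin{lemma}\label{l1}
For every physical state, $Y$ is future causal or zero. If $\rho>0$, then
\be\label{y}
y=\frac{\rho}{2h}\left[(hw-m)^2+h^2z^2\right]+X ,
\ee
where $X\ge e(\tilde\rho,\kappa)-e_c(\tilde\rho)\ge0$ and $\tilde\rho=\rho m/h$.
\end{lemma}

\begin{proof}
In vacuum $Y=\Pi U$. Otherwise
\[
Y=\rho(hw-m)u+(\Pi-P)U=yU+y_1\hat z .
\]
The identity $2w(w\pm z)=(w\pm z)^2+1$ gives
\[
y\pm y_1=\frac{\rho}{2h}\,[h(w\pm z)-m]^2+X ,
\]
with $X=\Pi(m)-P-\rho(m^2-h^2)/2h$. The mean of these two equations is Eq.~\eqref{y}.

By (ii), $h(\rho',\kappa)$ is at most $h\rho'/\rho$ for $\rho'\ge\rho$ and at least $h\rho'/\rho$ for $\rho'\le\rho$. Integrating from $\rho$ to $\tilde\rho$ gives, in both cases,
\[
e(\tilde\rho,\kappa)\le e+\rho(m^2-h^2)/2h .
\]
Inserting $\tilde\rho$ in Eq.~\eqref{Pi} and using $P=\rho h-e$, we find
\[
X\ge e+\rho(m^2-h^2)/2h-e_c(\tilde\rho).
\]
This proves the bound on $X$, and hence $y\ge|y_1|$.
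\end{proof}

A \emph{packet} is a triple $Z=(N,p,\sigma)$ of a baryon mass, a four-momentum and a future timelike volume element. The packet that a state carries through $\sigma$ is
\be
Z(\sigma)=(-\sigma\cdot J,\,-T\sigma,\,\sigma).
\ee
It is linear in $\sigma$, and a cell holds $Z(\sigma^0)=(q,\sigma^0)$. Define
\be\label{ell}
\ell(Z;m,U)=-p\cdot U-mN-\Pi(m)\,\sigma\cdot U .
\ee
Let $\cK$ be the set of packets that satisfy $\ell\ge0$ for all $(m,U)$ and have either $N>0$ or $N=p=0$.

\begin{lemma}\label{l2}
(a) $Z(\sigma)\in\cK$ for every physical state and every future timelike $\sigma$.
(b) $\cK$ is closed under sums, positive multiples, and proper orthochronous Lorentz transformations of $(p,\sigma)$.
(c) If $(N,p,\sigma)\in\cK$ and $r>0$, then $(N,\max(r,1)\,p,\sigma/r)\in\cK$.
\end{lemma}

\begin{proof}
Part (a) follows from $\ell(Z(\sigma))=-\sigma\cdot Y$ and Lemma~\ref{l1}. Part (b) holds because $\ell$ is linear in $Z$ and Lorentz invariant.

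In (c), $\ell$ cannot decrease if $r\le1$. For $r>1$, (ii) gives $h_c(r\rho)\le rh_c(\rho)$, and so $e_c(r\rho)\le r^2e_c(\rho)$. Equation~\eqref{Pi} then gives $r^2\Pi(m/r)\le\Pi(m)$. Therefore
\[
\ell\big((N,rp,\sigma/r);m,U\big)\ge r\,\ell(Z;m/r,U)\ge0 .\qedhere
\]
\end{proof}

Part (c) says that compressing causal matter by a factor $r$ raises its energy by at most that factor.

\medskip
\textit{\textbf{Recovery of the primitive variables:}}

\begin{lemma}\label{l3}
Every $(q,\sigma^0)\in\cK$ is the packet of exactly one physical state. For $D>0$, membership in $\cK$ is equivalent to $E\ge E_c(D,S)$, the energy of the cold state with the same $D$ and $S$.
\end{lemma}

\begin{proof}
The case $D=0$ is vacuum. Fix $D>0$, $S$ and $\kappa$. The velocity is parallel to $S$, and $\zeta=W|v|$ must solve
\be\label{root}
\zeta\,h(D/W,\kappa)=|S|/D,\qquad W=\sqrt{1+\zeta^2}.
\ee
The left side equals $D(\zeta/W)(h/\rho)$. By (ii) it increases strictly with $\zeta$. Since $h\ge1$, there is a unique root in $[0,|S|/D]$, and it is continuous in $\kappa$. The energy $E_\kappa$ of this state is continuous as well. It is unbounded in $\kappa$, because $E_\kappa\ge e$ and $\rho$ is bounded below.

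Now choose $(m,U)$ to be the $(h,u)$ of the state with $\kappa=0$. For that state $Y=0$. Hence any packet with the same $D$, $S$ and $\sigma^0$ has
\[
\ell=\sqrt\gamma\,(-n\cdot U)(E-E_0).
\]
So membership in $\cK$ implies $E\ge E_0=E_c$. For $\kappa>0$, Lemma~\ref{l1} gives $X>0$, and thus $E_\kappa>E_0$. The same argument works with any isentrope in place of the cold one, so $E_\kappa$ increases strictly. Each $E\ge E_c$ is therefore attained exactly once, and Lemma~\ref{l2}(a) gives the converse.
\end{proof}

Both root searches are monotone, so bisection always succeeds. An efficient practical solver is given in Ref.~\cite{Kastaun}.

\medskip
\textit{\textbf{Fluxes and sources:}}
Choose a constant $a$ such that, for all cells and directions,
\be\label{cfl}
a>|\beta^i|+\alpha\sqrt{\gamma^{ii}},\qquad 3\lambda a<1 .
\ee
The Courant factor $1/4$ of Ref.~\cite{Poudel} allows any $a<4/3$. For $k\in\{0,\pm1,\pm2,\pm3\}$ define
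\be
\xi_0=(1-3\lambda a)\sigma^0,\qquad
\xi_{\pm i}=\tfrac\lambda2(a\sigma^0\pm\sigma^i).
\ee
These vectors are future timelike by Eq.~\eqref{cfl}. Let $d_k$ be the displacement by $\dt$ in time and, for $k=\pm i$, by $\pm\dx$ along $x^i$. Then
\be\label{moments}
\sum_k\xi_k=\sigma^0,\qquad \sum_kd_k^\mu\xi_k=\dt\,\sigma^\mu .
\ee
The basic update has four steps.
\begin{enumerate}
\item Split each cell into seven packets $Z_k=Z(\xi_k)$.
\item Move $Z_k$ by $d_k$, and apply the Lorentz matrix $\Lambda_k=\exp(-d_k^\mu\omega_\mu)$ of the sending cell to its two vectors.
\item Add the packets that arrive in each cell, with result $(N',p',\sigma')$.
\item Let $L$ be the pure boost that makes $\sigma'$ parallel to $n$. Let $r=\sqrt{-\sigma'\cdot\sigma'}/\sqrt\gamma$, with $\gamma$ at the new time. Set
\be\label{lo}
q^{\rm lo}=\big(N',\ \max(r,1)\,Lp'\big).
\ee
\end{enumerate}
Empty cells take part with $N=p=0$. Thus $\Lambda_k$, $L$ and $r$ depend only on the metric. The mass is updated with the Lax--Friedrichs flux
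\be
F^{\rm lo}=\tfrac12\,[f_R+f_L-a(q_R-q_L)] ,
\ee
where the subscripts denote the two cells at a face. In Minkowski coordinates $\Lambda_k=L=r=1$, and the same holds for $p$.

\medskip
\textit{\textbf{High-order correction:}}
The basic update is of first order and is too diffusive to be used alone. We combine it with a \emph{candidate}. This is any method with a finite stencil that updates $N$ by fluxes and does nothing where its stencil is empty. An example is Runge--Kutta integration with the WENOZ fluxes of Ref.~\cite{Poudel}. Its stages may apply any fixes to the temporary data from which fluxes and sources are computed.

Let $F^{\rm hi}$ be its flux averaged over the step, and put $A=F^{\rm hi}-F^{\rm lo}$. If the candidate gives $N<0$ somewhere, we limit its fluxes. Zalesak's limiter~\cite{Zalesak} always works. It multiplies $A$ on each face by $\min(1,N^{\rm lo}/N^{\rm out})$, evaluated in the cell that the mass component $A_N$ drains. Here $N^{\rm out}$ is $\lambda$ times the sum of the outgoing $A_N$ of that cell.

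Next we set $p=0$ where $N=0$, and raise $E$ to $E_c(D,S)$ where it is lower. Call the result $q^{\rm hi}$, and define $b$ by
\be\label{hi}
q^{\rm hi}-q^{\rm lo}=-\lambda\,\delta_iA^i+\dt\,b ,
\ee
where $\delta_i$ is the difference across a cell. The mass component of $b$ vanishes, and $b$ contains the repairs of $p$. With a parameter $B\ge0$ and $\cD=\|A\|_1+\|b\|_1$, the final update is
\be\label{new}
q^{\rm new}=q^{\rm lo}+\theta\,(q^{\rm hi}-q^{\rm lo}),\quad
\theta=\min\Big(1,\frac{B\dx}{\cD}\Big),
\ee
with $\theta=1$ if $\cD=0$. This is a global version of a filtered scheme~\cite{Froese}.

\begin{theorem}\label{t1}
Let the grid values of the metric and connection be arbitrary, subject to Eq.~\eqref{cfl}. If all cells hold physical states, they do so after the update~\eqref{new}, and these states are uniquely determined by $q^{\rm new}$. The baryon mass changes only by fluxes between adjacent cells, so its total is exactly conserved.
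\end{theorem}

\begin{proof}
By Lemma~\ref{l2}(a,b), steps 1--3 produce packets in $\cK$. Since $L\sigma'/r=\sigma^0$, Lemma~\ref{l2}(b,c) gives $(q^{\rm lo},\sigma^0)\in\cK$. By Lemma~\ref{l3}, $(q^{\rm hi},\sigma^0)\in\cK$. Their convex combination lies in $\cK$, and Lemma~\ref{l3} applies to it. The mass flux is $F^{\rm lo}_N+\theta A_N$.
\end{proof}

The filter does not degrade a well-behaved candidate. If $\cD\le B\dx$ at every step, Eq.~\eqref{new} returns $q^{\rm hi}$ exactly, whatever its order. This holds for large enough $B$ whenever, along the candidate's own evolution on a smooth metric,
\begin{itemize}
\item $q$ and $f^i$ have bounded $L^1$ norm and total variation, and
\item its fluxes and sources, repairs included, are within $O(\dx)$ of $f^i$ and $s$ in $L^1$.
\end{itemize}
Indeed, Eqs.~\eqref{moments} and~\eqref{mismatch} show that the basic update then has the second property too, so that $\cD=O(\dx)$. The theorems do not rely on these two conditions.

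\section{Single Star Spacetimes}

\subsection{Regular cold flows}

We now fix a spacetime for $0\le t\le t_f$. We describe an exact cold flow by its enthalpy $m>0$ and four-velocity $U$, both continued into the exterior, where $m<1$. Its density is $\rho_*=\Pi'(m)$ and its conserved variables are $q_*$. We assume that $\Pi'$ is locally Lipschitz. This holds for piecewise polytropes whose lowest piece has $1<\Gamma\le2$.

We call the flow \emph{regular} if the metric, $m$ and $U$ have locally bounded second derivatives, the set $m\ge1$ is compact, the fluid equations hold where $m>1$, and one of the following is true.
\begin{enumerate}
\item[(A)] The spatial gradient of $m$ is nonzero where $m=1$. The EOS has $P_c\in C^2(0,\infty)$, $P_c'(0^+)=0$ and $\rho|P_c''|\le{\rm const}\,P_c'$.
\item[(B)] Near the set $m\ge1$ there is a timelike Killing vector $\chi$ with $U\propto\chi$ and $m\sqrt{-\chi\cdot\chi}$ constant.
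\end{enumerate}
Case (A) describes oscillating, contracting or expanding matter. Its first condition is the physical vacuum condition, under which the flat-space free-boundary problem is locally well posed~\cite{Disconzi}. Its bound on $P_c''$ is familiar from Newtonian theory~\cite{Lattanzio} and holds for polytropes. Case (B) describes static and uniformly rotating stars, and allows kinks in the EOS.

The numerical data are taken to have compact support. Since the stencil is finite, all numerical and exact matter stays inside a compact region $\Omega$ that does not depend on $\dx$. Below, $C$ and the $O$ symbols depend on the flow, the metric, the EOS, $\Omega$, $t_f$, $\lambda$ and $a$. They do not depend on $\dx$, $B$ or the numerical solution.

\subsection{Growth of the error}

If $J$ and $T$ are conserved, the divergence of $Y$ is
\be
R=-T^{\mu\nu}\nabla_\mu U_\nu-J^\mu\nabla_\mu m+\nabla_\mu(\Pi U^\mu).
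\ee
This expression is algebraic in $J$ and $T$, so it is defined for the state in any cell.

\begin{lemma}\label{l4}
For a regular flow, $|R|\le Cy$ on $\Omega$ for all physical states.
\end{lemma}

\begin{proof}
Let an overdot denote $U^\mu\nabla_\mu$, and put
\begin{align*}
\Theta&=\nabla_\mu U^\mu, & Q&=m\dot U+\nabla m+\dot mU,\\
G_c&=e_c(\rho)-m\rho+\Pi(m), & G&=G_c+e-e_c .
\end{align*}
Euler's equation is $Q=0$. Note that $G_c\ge\rho(1-m)_+$. Inserting $u=wU+z\hat z$ in $R$ gives
\begin{align}
R={}&-\rho hz^2\hat z^\mu\hat z^\nu\nabla_\mu U_\nu
-\rho(hw-m)z\,\hat z\cdot\dot U\nonumber\\
&-\rho(w-1)\dot m-\rho z\,\hat z\cdot Q-(P-P_c)\Theta-I,\label{R}\\
I={}&[P_c(\rho)-\Pi]\,\Theta+(\rho-\rho_*)\dot m .\nonumber
\end{align}
In vacuum this holds with $\rho=e=P=z=0$. Equation~\eqref{y} and $h\ge1$ imply
\be\label{b1}
\rho hz^2\le2y,\quad \rho|hw-m|z\le y,\quad \rho(w-1)\le y .
\ee
The definition of $y$ then gives
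\be\label{b2}
G=y-\rho hz^2+m\rho(w-1)\le(1+m)y .
\ee
With (iii), these bounds control all terms of Eq.~\eqref{R} except those with $Q$ and $I$. Since
\[
\rho z(1-m)_+\le\rho z^2+G_c ,
\]
it remains to show that $|Q|\le C(1-m)_+$ and $|I|\le CG_c$.

\emph{Case (A), $m>1$.} Here $Q=0$. Mass conservation and $h_c'=P_c'/\rho$ give $\dot m=-P_c'(\rho_*)\Theta$. By Taylor's formula,
\begin{align*}
I&=\Theta\int_{\rho_*}^\rho(\rho-\rho')P_c''(\rho')\,d\rho',\\
G_c&=\int_{\rho_*}^\rho(\rho-\rho')h_c'(\rho')\,d\rho' .
\end{align*}
The assumption $|P_c''|\le Ch_c'$ gives $|I|\le CG_c$.

\emph{Case (A), $m\le1$.} By continuity, $Q$ and $\dot m$ vanish on the surface $m=1$. They are Lipschitz, and on $\Omega$ the distance to the surface is at most $C(1-m)$, because the gradient of $m$ does not vanish there. Hence $|Q|+|\dot m|\le C(1-m)$. The two Taylor formulas with lower limit zero give $P_c\le C(e_c-\rho)$. Therefore
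\[
|I|\le C\,[e_c-\rho+(1-m)\rho]=CG_c .
\]

\emph{Case (B).} Near the star, Killing's equation gives $Q=\Theta=\dot m=0$. On the rest of $\Omega$, $1-m$ is bounded below by a positive constant, which gives the bound on $Q$. There $G_c\ge(1-m)e_c$. Finally $\rho\le e_c$ by (i) and $P_c\le e_c$ by (ii), so $|I|\le CG_c$.
\end{proof}

\subsection{Convergence}

We evaluate $\ell$ in each cell with the local exact values of $(m,U)$, and define the error
\be
\cE(t)=\dx^3\sum_{\rm cells}\ell\ \ge0 .
\ee
It vanishes if $q=q_*$ at the cell centers.

\begin{theorem}\label{t2}
For a regular flow, physical initial data and any candidate, the scheme satisfies
\be\label{main}
\cE(t)\le C\,[\cE(0)+(1+B)\dx],\qquad t\le t_f .
\ee
Moreover,
\begin{align}
\|q-q_*\|_1&\le C(\cE+\cE^{1/2}),\label{L1}\\
\|e-e_c(\rho)\|_1+\|\rho z^2\|_1&\le C\cE .\label{heat}
\end{align}
For $0<\delta<1$, the baryon mass in the exterior region $m\le1-\delta$ is at most $C\cE/\delta$.
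\end{theorem}

\begin{proof}
We first bound the size of a packet in $\cK$. Taking $m=0$ in Eq.~\eqref{ell} shows that $p$ is future causal or zero. Taking $m=1$ gives $N\le-p\cdot U$. The inequality $2\ell(m)-\ell(2m)\le2\ell(m)$ gives
\[
-p\cdot U\le2\ell(m)-\Pi(2m)\,\sigma\cdot U .
\]
On $\Omega$ we thus have
\be\label{size}
N+|p|\le C(\ell+|\sigma|).
\ee
Outside $\Omega$ all values of $\ell$ vanish.

\emph{Steps 1--3.} The value of $\ell$ for the packet $Z_k=(N_k,p_k,\xi_k)$ at its destination is
\[
\ell_k=-p_k\cdot\Lambda_k^{-1}U-mN_k-\xi_k\cdot\Lambda_k^{-1}(\Pi U),
\]
with the exact fields taken at $x+d_k$. We expand
\[
\Lambda_k^{-1}U(x+d_k)=U+d_k^\mu\nabla_\mu U+O(\dx^2),
\]
and likewise $m$ and $\Pi U$. Equations~\eqref{moments} and~\eqref{size} then give
\be\label{emit}
\sum_k\ell_k=\ell+\dt\sqrt{-g}\,R+O(\dx^2)(\ell+1),
\ee
where $\ell$ and $R$ refer to the sending cell. Because $Y$ is causal, $y\le C(-\sigma^0\cdot Y)=C\ell$. So $|R|\le C\ell$ by Lemma~\ref{l4}. Adding packets in step 3 does not change the sum of $\ell$.

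\emph{Step 4.} Expand the arriving volume elements about the receiving point. Equations~\eqref{moments} and~\eqref{closure} give
\begin{align}
\sigma'&=\sum_k(\xi_k-d_k^\mu\nabla_\mu\xi_k)+O(\dx^2)\nonumber\\
&=\sigma^0+O(\dx^2).\label{mismatch}
\end{align}
Hence $L-1$ and $r-1$ are $O(\dx^2)$. By Eq.~\eqref{size}, step 4 changes $\ell$ by $O(\dx^2)(\ell+1)$.

\emph{High-order correction.} Insert Eq.~\eqref{hi} in the linear functional $\ell$ and sum by parts. Since $m$ and $U$ are bounded and Lipschitz on $\Omega$, the change in $\cE$ is at most $C\dt\,\theta\cD\le CB\dt\dx$.

Altogether,
\be\label{step}
\cE(t+\dt)\le(1+C\dt)\,\cE(t)+C(1+B)\dt\dx ,
\ee
and iteration proves Eq.~\eqref{main}.

Equation~\eqref{heat} follows from Eqs.~\eqref{b1} and~\eqref{b2}. Where $m\le1-\delta$, we have $\rho\le G_c/\delta$ and $D\le C\rho w\le C(G_c/\delta+y)$. This gives the bound on the exterior mass.

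To prove Eq.~\eqref{L1}, parametrize an arbitrary pair $(m,U)$ by $V=(m\sqrt{1-|v|^2},v)$, where $v$ is now the 3-velocity of $U$. Write $\psi(V)=\Pi(m)$ and $M=(D,S)$. Then $\ell$ is a positive multiple of
\[
\phi(V)=E-V\cdot M+\psi(V)\ge0 ,
\]
with the Euclidean product. For the exact state this function attains its minimum, zero, at the exact value $V_*$. So $\nabla\psi(V_*)=M_*$. The gradient of $\psi$ is Lipschitz near $V_*$. For the numerical state it follows that
\[
(V-V_*)\cdot(M-M_*)\le\phi(V_*)+C|V-V_*|^2
\]
whenever $|V-V_*|\le\eta_0$, with $\eta_0>0$ uniform on $\Omega$. Choose $V-V_*$ of length $\eta$ along $M-M_*$, and sum over $\Omega$. This gives $\|M-M_*\|_1\le C(\cE/\eta+\eta)$, and we take $\eta=\min(\eta_0,\cE^{1/2})$. Finally, $E-E_*=\phi(V_*)+V_*\cdot(M-M_*)$.
\end{proof}

For exact initial data and fixed $B$, the conserved variables therefore converge at least like $\dx^{1/2}$, and the spurious heat is $O(\dx)$. One may also let $B$ grow like $|\ln\dx|$. This costs a logarithm in Eq.~\eqref{main}, and on fine grids it leaves every candidate with $\cD=O(\dx)$ unfiltered.

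\subsection{Static stars}

For a static star on its fixed metric, the error can be read off during a run. Let $\alpha_s<1$ be the surface lapse, with $\alpha\to1$ at infinity. Then $U=n$ and $m=\alpha_s/\alpha$. An example of case (B) is the static TOV model of Ref.~\cite{Poudel}, with $P_c=K\rho^2$ and $\Pi=(m-1)_+^2/4K$. Here
\[
\alpha\ell=\sqrt\gamma\,(\alpha E-\alpha_sD+\alpha\Pi).
\]
For exact initial data, mass conservation gives
\be
\dx^3\sum\alpha\ell=H(t)-H(0),\quad H=\dx^3\sum\alpha\sqrt\gamma E .
\ee
The drift of the Killing energy $H$ is thus equivalent to $\cE$.

Now call a cell unbound if $-hu_t=\alpha hW\ge1$. This includes all cells with $u_t<-1$. In such a cell $m\le\alpha_shW$, and Eq.~\eqref{y} gives $\alpha y\ge\frac12(1-\alpha_s)^2D$. The spurious ejecta mass therefore obeys
\be\label{ej}
M_{\rm ej}(t)\le\frac{2\,[H(t)-H(0)]}{(1-\alpha_s)^2}.
\ee
This bound holds at all times and has no unknown constant. By Theorem~\ref{t2}, its right side is $O(\dx)$ for $t\le t_f$ and fixed $B$.

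\section{Binary neutron star evolutions}

The set $m\ge1$ need not be connected, so the analysis allows several stars. Binary simulations also need moving refinement boxes and an evolved metric.

\subsection{Mesh refinement}\label{s:amr}

Consider a fixed number of nested levels with spacings $\dx_l=\dx/2^l$ and time steps $\lambda\dx_l$. Only cells not covered by a finer level are evolved. We adapt the local time stepping of Osher and Sanders~\cite{Osher}. Packets and norms now include the cell volume.

A \emph{block} is a cell during one of its time steps. Suppose two blocks share a piece of a face normal to $x^i$, with coordinate 3-volume $\mu$ (area times duration). Each sends to the other the packet
\be
Z\big(\tfrac\mu2(a\sigma^0\pm\sigma^i)\big),
\ee
with the sign of its outward direction. Each block keeps $Z(\dx_l^3\xi_0)$. All packets are computed at the start of the sending block. They are transported as in step 2, with $d$ running from the center of the sender at its start to the center of the receiver at its end. There they are added, and step 4 is applied with $\dx_l^3\sqrt\gamma$ in place of $\sqrt\gamma$. The two blocks overlap in time, so every packet is known before it is needed.

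The correction~\eqref{new} is applied once per coarse step on the composite grid, with a single flux on each piece of face. In $\|A\|_1$ a face has the weight $\dx$ times its area.

Boxes are moved between coarse steps. To refine a cell we divide its packet into eight equal parts, and to coarsen we add eight packets. Both operations are followed by step 4.

\begin{theorem}\label{t3}
Theorem~\ref{t1} holds on the refined grid at the end of every coarse step. Theorem~\ref{t2} holds as well, if the refinement boundaries in $\Omega$ have bounded area and $O(\dx^{-2})$ cells are regridded per coarse step.
\end{theorem}

\begin{proof}
The volume elements of the packets leaving a block add up to $\dx_l^3\sigma^0$. Every operation is one of those in Lemma~\ref{l2}, and every packet is delivered by the end of the coarse step. This proves the first claim.

At intermediate times, include in $\cE$ the packets in transit, evaluated at their destinations. All terms remain nonnegative. If all neighbors of a block are on its own level, Eqs.~\eqref{emit} and~\eqref{mismatch} apply. Splitting and collecting then each raise $\cE$ by at most $C\dx\,\ell+C\dx^5$, where $\ell$ belongs to the packet being split or collected.

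For any other block, the arriving pieces still cover all six faces. The terms $\pm\sigma^i$ cancel to leading order, so $\sigma'=\dx_l^3[\sigma^0+O(\dx)]$. Thus $\Lambda$, $L$ and $r$ differ from one by $O(\dx)$, and the exact fields vary by $O(\dx)$ along $d$. By Eq.~\eqref{size}, each operation raises $\cE$ by at most $C\dx\,\ell+C\dx^4$. The same bound holds for a regridded cell.

In $\Omega$ there are $O(\dx^{-3})$ blocks of the first kind per coarse step, and $O(\dx^{-2})$ other blocks and regridded cells. Each of the finitely many substeps therefore takes $\cE$ to at most $(1+C\dx)\cE+C\dx^2$. The summation by parts for the correction is unchanged, so Eq.~\eqref{step} holds. The remaining estimates of Theorem~\ref{t2} are sums of pointwise bounds.
\end{proof}

\subsection{Evolved spacetime}

In a coupled run, the Einstein solver advances the metric together with the candidate. Steps 1--3 use the old metric and step 4 uses the new one. Theorem~\ref{t1} needs no smoothness and no field equations, so it applies unchanged. In particular, no matter has to be removed inside a black hole to keep the states physical.

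Theorem~\ref{t2} also holds if the computed $\sigma^\mu$ and $\omega_\mu$ have uniform errors $O(\dx^2)$ and $O(\dx)$ on $\Omega$. Such errors only add to the remainders in Eqs.~\eqref{emit} and~\eqref{mismatch}. We do not prove that an Einstein solver attains this accuracy.

\subsection{Ejecta}

Outflows are usually described by mass-weighted distributions of position and velocity. For a regular flow and any bounded Lipschitz function $\varphi(x,u)$, we have
\be\label{hist}
\|N\varphi(x,u)-N_*\varphi(x,U)\|_1\le C_\varphi\,(\cE+\cE^{1/2}).
\ee
To see this, note that $|u-U|\le Cz$ and $D\le C\rho(1+z)$. Hence
\[
D\,|\varphi(x,u)-\varphi(x,U)|\le C_\varphi\,\rho z .
\]
By the Cauchy--Schwarz inequality and Eqs.~\eqref{size} and~\eqref{heat}, $\|\rho z\|_1\le C(1+\cE)^{1/2}\cE^{1/2}$. The remaining term $(N-N_*)\varphi(x,U)$ is bounded by Eq.~\eqref{L1}. Smoothed histograms of a regular outflow thus converge, and no density threshold enters the estimate.

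\section{Conclusion}

We have constructed a vacuum treatment that needs no atmosphere, no density reset and no removal of matter. It keeps all states physical and conserves baryon mass locally, on any spacetime and across moving refinement boundaries. Its time step does not depend on the fluid. For regular cold flows it converges with an explicit error bound that covers the surface and the exterior. For a static star, the drift of one monitored quantity bounds the spurious ejecta.

The results have limits. The rate $\dx^{1/2}$ is a guarantee for every candidate, and it is lower than the orders observed in practice. The convergence theorem does not cover shocks, and hence the merger itself, although Theorem~\ref{t1} does. It also assumes a given or sufficiently accurate metric. We have not treated magnetic fields or a variable composition, and all statements assume exact arithmetic. The scheme has not been implemented. Its cost, and the value of $B$ needed to keep the filter inactive in production runs, remain to be measured.

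\end{document}
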